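\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\bG}{\partial G}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Computing norms for hyperbolic groups]{An elementary proof that reduced \cstar-algebras of hyperbolic groups are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goldbring's theorem that the norm on the reduced group \cstar-algebra of a hyperbolic group is computable. The norm of an element $a$ is approximated, with an explicit error bound, using a finite block of the matrix of $(a^*a)^n$. The proof needs one thin triangle and the Pythagorean theorem; it uses neither the boundary nor the rapid decay property. We also give a direct proof of the companion theorem that the boundary is computably compact and the action on it is computable.
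\end{abstract}
\maketitle

\section{Introduction}

Fritz, Netzer, and Thom \cite{FNT} asked when an algorithm can approximate, to any prescribed accuracy, the operator norm of an element of a group ring. For the reduced norm of a group with solvable word problem, they showed how to compute lower bounds converging to the true value. The difficulty lies in bounding the norm from above, which they did for finitely presented amenable groups. Goldbring \cite{G1} recently settled the hyperbolic case:

\begin{theorem}\label{thm:norm}
Let $G$ be a hyperbolic group with a finite generating set. The associated standard presentation of $C^*_r(G)$ is computable.
\end{theorem}

He deduced this from Adams' theorem that $G$ acts amenably on its boundary $\bG$, from results on computable crossed products in \cite{EGMM}, and from the following theorem. His proof of it uses Cannon's cone types, safety automata, and an effective metrization theorem.

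\begin{theorem}\label{thm:boundary}
Let $G$ be an infinite hyperbolic group. Then $\bG$ has a computably compact metric presentation with respect to which $G$ acts computably.
\end{theorem}

In a second paper \cite{G2}, Goldbring extended Theorem \ref{thm:norm} to groups with solvable word problem and the rapid decay property (RD). That proof combines the theorem of Jolissaint and de la Harpe \cite{J,dlH} that hyperbolic groups have RD with the stability of rapidly decreasing functions under holomorphic functional calculus. One can avoid the functional calculus by applying RD to the powers $(a^*a)^n$, but RD itself still has to be proved. The shortest proof we know \cite{Sapir} takes three counting estimates for centers of triangles and two applications of the Cauchy--Schwarz inequality.

The proof given here needs only one counting estimate: deleting a little more than $r$ letters from the end of a geodesic word for each group element maps every ball of radius $r$ onto $O(r)$ points. By the Pythagorean theorem, the norm of an element supported in the ball of radius $r$ then agrees with the norm of an explicit finite matrix up to a factor $O(\sqrt r)$. Passing to powers removes this factor. The complete argument consists of Lemma \ref{lem:local}, Proposition \ref{prop:criterion}, and Section \ref{sec:hyp}. It is not RD in disguise, since it also applies to $\SL_3(\Z)$, which answers a question from \cite{G2} (Remark \ref{rem:SL}).

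Theorem \ref{thm:boundary} is thus not needed for Theorem \ref{thm:norm}. In order to recover both main results of \cite{G1}, we prove it independently in Section \ref{sec:boundary}, by writing down a metric that is computed from shortest paths in finite graphs. As in \cite{G1}, all algorithms are uniform in a finite presentation of $G$ and a hyperbolicity constant.

The ingredients have precedents. Lemma \ref{lem:local} is a form of the \emph{operator norm localization} of Chen, Tessera, Wang, and Yu \cite[Section 4]{CTWY}; Willett and Yu \cite{WY} trace such estimates back to Higson. The truncation map is a cruder version of the device in Roe's proof \cite{Roe} of Gromov's theorem that hyperbolic groups have finite asymptotic dimension. Taking powers is a standard trick, used for lower bounds in \cite{FNT}. The graph in Section \ref{sec:boundary}, and the way we push paths toward its root, are modeled on Kaimanovich's augmented trees \cite{K}, with edges rescaled as in Floyd \cite{Floyd}. Our contribution is to combine these ideas into algorithms.

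\section{A criterion for computability of the reduced norm}

Let $G$ be a group with a finite symmetric generating set. Write $d$ for the left-invariant word metric, $|x|:=d(e,x)$, $B(x,r)$ for the closed ball in $G$, and $B_r:=B(e,r)$. For $a=\sum_g a_gg\in\C[G]$, let $\|a\|$ be its norm in $C^*_r(G)$.

\begin{definition}
The standard presentation of $C^*_r(G)$ is \emph{computable} if some algorithm, given a $\Q(i)$-linear combination $a$ of words in the generators and a rational $\epsilon>0$, outputs a rational number within $\epsilon$ of $\|a\|$.
\end{definition}

We let $\C[G]$ act on $\ell^2(G)$ by
\[
(af)(x):=\sum_g a_gf(xg).
\]
The unitary induced by $x\mapsto x^{-1}$ conjugates this to the left regular representation, so the operator $a$ has norm $\|a\|$. It commutes with left translations. If $a$ is supported in $B_r$, then $(af)(x)$ depends only on the values of $f$ on $B(x,r)$.

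For $F\subseteq G$, let $\one_F$ be the orthogonal projection onto $\ell^2(F)$. If $a$ is supported in $B_r$, then $\|\one_{B_k}a\|$ is the norm of the finite matrix $(a_{x^{-1}y})_{x\in B_k,\,y\in B_{k+r}}$.

\begin{definition}
An \emph{$(r,k)$-map} is a function $p:G\to G$ that moves each point a distance at most $k$ and takes at most $k$ values on each ball of radius $r$.
\end{definition}

\begin{lemma}\label{lem:local}
If there is an $(r,k)$-map $p$, then every $a\in\C[G]$ supported in $B_r$ satisfies
\[
\|\one_{B_k}a\|\le\|a\|\le\sqrt k\,\|\one_{B_k}a\|.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, let $f\in\ell^2(G)$, and for $z\in G$ set
\[
F_z:=p^{-1}(z),\qquad N_z:=\{y\in G: z\in p(B(y,r))\}.
\]
The sets $F_z$ partition $G$, and each $y$ lies in at most $k$ of the sets $N_z$. Since $N_z$ is the $r$-neighborhood of $F_z$, we have $\one_{F_z}a=\one_{F_z}a\one_{N_z}$. Since $F_z\subseteq zB_k$ and $a$ commutes with left translations, we have $\|\one_{F_z}a\|\le\|\one_{B_k}a\|$. Therefore
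\[
\|af\|^2=\sum_z\|\one_{F_z}a\one_{N_z}f\|^2\le\|\one_{B_k}a\|^2\sum_z\|\one_{N_z}f\|^2\le k\,\|\one_{B_k}a\|^2\|f\|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that $G$ has solvable word problem and that, for some integer $C$, there is an $(r,Cr)$-map for every integer $r\ge1$. Then the standard presentation of $C^*_r(G)$ is computable, uniformly in $C$ and a solution to the word problem.
\end{proposition}

\begin{proof}
Given $a\in\Q(i)[G]$, find $r\ge1$ such that $a$ is supported in $B_r$. For $n\ge1$, set
\[
L_n:=\big\|\one_{B_{2Cnr}}(a^*a)^n\big\|^{1/2n}.
\]
The element $(a^*a)^n$ is supported in $B_{2nr}$ and has norm $\|a\|^{2n}$. Lemma \ref{lem:local} thus gives
\[
L_n\le\|a\|\le(2Cnr)^{1/4n}L_n.
\]
Hence $L_n$ is within $\big((2Cnr)^{1/4n}-1\big)\sum_g|a_g|$ of $\|a\|$, and this computable bound tends to $0$. Finally, $L_n$ can be computed to any accuracy. Indeed, the solution to the word problem lets us write down a finite matrix $A$ over $\Q(i)$ of norm $L_n^{2n}$, and $\|A\|^2$ is the largest root of the characteristic polynomial of $A^*A$.
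\end{proof}

Note that the algorithm never evaluates the maps $p$; they only need to exist.

\section{A first example: free groups}

In a free group with its free generators, let $p(x)$ be the reduced word $x$ with its last $r$ letters deleted, or $e$ if $|x|<r$. If $d(x,y)\le r$, then $p(x)$ is a prefix of $y$ within distance $2r$ of $y$. There are at most $2r+1$ such prefixes, so $p$ is an $(r,3r)$-map and Proposition \ref{prop:criterion} applies. In a hyperbolic group, the only change is that $p(x)$ will be \emph{close to} a prefix of $y$.

\section{The norm for hyperbolic groups}\label{sec:hyp}

From now on, $G$ is hyperbolic. Fix an integer $\delta\ge1$ such that geodesic triangles in the Cayley graph are \emph{$\delta$-thin}: every point on one side is within $\delta$ of one of the other two sides. We write $[x,y]$ for a geodesic from $x$ to $y$. Like \cite{G1,G2}, we take the following classical fact for granted.

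\begin{fact}\label{fact:wp}
A hyperbolic group has solvable word problem \cite[III.$\Gamma$.2]{BH}. A solution can be found effectively from any finite presentation of the group \cite[Section 3.4 and Chapter 5]{ECHLPT}.
\end{fact}

\begin{lemma}\label{lem:thin}
Let $x,y,z\in G$. A vertex $v$ of $[z,x]$ with $d(v,x)>d(x,y)+\delta$ is within $\delta$ of a vertex of $[z,y]$.
\end{lemma}

\begin{proof}
Every point of $[x,y]$ is within $d(x,y)$ of $x$, hence farther than $\delta$ from $v$. So $v$ is within $\delta$ of $[z,y]$, and a point of $[z,y]$ nearest to $v$ is a vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Fix $r\ge1$ and choose a geodesic $[e,x]$ for each $x\in G$. Let $p(x)$ be the vertex of $[e,x]$ at distance $r+\delta+1$ from $x$, or $e$ if there is no such vertex.

Suppose that $x\in B(y,r)$. Then $p(x)$ is within $\delta$ of a vertex $w$ of $[e,y]$. This is trivial if $p(x)=e$, and otherwise it is Lemma \ref{lem:thin}. Moreover,
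\[
d(w,y)\le\delta+(r+\delta+1)+r,
\]
which leaves at most $2r+2\delta+2$ possibilities for $w$. So $p$ takes at most $(2r+2\delta+2)|B_\delta|$ values on $B(y,r)$. Thus $p$ is an $(r,Cr)$-map for $C:=(2\delta+4)|B_\delta|$. Now apply Fact \ref{fact:wp} and Proposition \ref{prop:criterion}.
\end{proof}

\begin{remark}\label{rem:SL}
The group $\SL_3(\Z)$ does not have RD \cite{J}, and Goldbring \cite[Section 2]{G2} asks whether its reduced norm is computable. It is, as is that of $\SL_n(\Z)$ for every $n\ge3$. By \cite{HP}, $\SL_n(\R)$ with a left-invariant Riemannian metric has finite asymptotic Assouad--Nagata dimension. That is, there are $c$ and $N$ such that, for all large $s$, it has a cover by sets of diameter at most $cs$ with each ball of radius $s$ meeting at most $N$ of them. By \cite{LMR}, $\SL_n(\Z)$ is quasi-isometrically embedded in $\SL_n(\R)$. Hence, for some $C$ and every $r\ge1$, it has a partition into sets of diameter at most $Cr$ with each ball of radius $r$ meeting at most $C$ of them. Collapsing each piece to one of its points gives an $(r,Cr)$-map, so Proposition \ref{prop:criterion} applies.
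\end{remark}

\section{A computable metric on the boundary}\label{sec:boundary}

In this section, $G$ is also infinite. Let $P$ be the compact space of geodesic rays $\alpha:\N\to G$ with $\alpha(0)=e$, under pointwise convergence. Write $\alpha\sim\beta$ if the two rays are at finite Hausdorff distance. The boundary is the quotient space $\bG:=P/{\sim}$, with quotient map $\pi$. The action is given by $g\pi(\alpha)=\pi(\alpha')$, where $\alpha'\in P$ is at finite Hausdorff distance from $g\alpha$.

\begin{definition}
A \emph{computably compact presentation} of $\bG$ is a compatible metric together with a sequence of \emph{special points}, such that one can compute the distances between special points to any accuracy and, for each rational $\epsilon>0$, a finite $\epsilon$-dense set of special points. The action is \emph{computable} if, given $g$, $\epsilon$, and access to arbitrarily good approximations of $\xi\in\bG$ by special points, one can compute a special point within $\epsilon$ of $g\xi$.
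\end{definition}

We will use Lemma \ref{lem:thin} mostly in the following form.

\begin{lemma}\label{lem:fellow}
Let $\gamma,\gamma'$ be geodesics from $e$ to $x,y\in G$, and let $t\in\N$ satisfy $t<|x|-d(x,y)-\delta$. Then $d(\gamma(t),\gamma'(t))\le2\delta$.
\end{lemma}

\begin{proof}
We have $t<|y|$, so $\gamma'(t)$ is defined. By Lemma \ref{lem:thin}, $d(\gamma(t),\gamma'(s))\le\delta$ for some $s$. Comparing distances to $e$ gives $|s-t|\le\delta$.
\end{proof}

Set $k:=5\delta+1$ and $V_n:=\{x\in G:|x|=kn\}$. A \emph{parent} of $u\in V_n$, for $n\ge1$, is a point of $V_{n-1}$ on some geodesic from $e$ to $u$. Form a graph $X$ with vertex set $\bigcup_nV_n$ by joining each $u\in V_n$ to its parents and to all other $u'\in V_n$ with $d(u,u')\le2\delta$, giving these edges length $2^{-n}$. Let $\rho$ be the resulting path metric on the vertices.

\begin{lemma}\label{lem:convex}
For $x,y\in X_n:=V_0\cup\dots\cup V_n$, the distance $\rho(x,y)$ is attained by a path in the finite set $X_n$. Consequently, $\rho$ is computable, and
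\begin{equation}\label{eq:compare}
d(x,y)\le k\,2^n\rho(x,y)\qquad(x,y\in X_n).
\end{equation}
\end{lemma}

\begin{proof}
Take a path from $x$ to $y$, let $V_m$ be the highest level it visits, and suppose that $m>n$. Consider a maximal run $u_0,\dots,u_j$ of consecutive vertices in $V_m$. It is preceded by a parent $v$ of $u_0$ and followed by a parent $w$ of $u_j$, and the part of the path from $v$ to $w$ has length $(j+2)2^{-m}$.

Choose parents for the terms of the sequence $u_0,u_2,u_4,\dots,u_{2\lfloor j/2\rfloor},u_j$, taking $v$ for the first term and $w$ for the last. Consecutive terms are at word distance at most $4\delta$, and $k>5\delta$. By Lemma \ref{lem:fellow}, consecutive parents are therefore equal or adjacent. This gives a path from $v$ to $w$ in $V_{m-1}$ of length at most
\[
(\lfloor j/2\rfloor+1)\,2^{1-m}\le(j+2)\,2^{-m}.
\]
Repeating this replacement moves the whole path into $X_n$ without lengthening it. Inequality \eqref{eq:compare} follows because each edge within $X_n$ has length at least $2^{-n}$ and joins points at word distance at most $k$.
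\end{proof}

For $\alpha\in P$, write $\alpha_n:=\alpha(kn)$. Since $\alpha_n$ is a parent of $\alpha_{n+1}$, the sequence $(\alpha_n)$ has a limit $\hat\alpha$ in the completion $\overline X$ of $(X,\rho)$, and
\begin{equation}\label{eq:tail}
\rho(\alpha_n,\hat\alpha)\le2^{-n}.
\end{equation}

\begin{lemma}\label{lem:embed}
The map $\pi(\alpha)\mapsto\hat\alpha$ is a homeomorphism from $\bG$ onto a compact subset of $\overline X$.
\end{lemma}

\begin{proof}
If $\alpha\sim\beta$, then Lemma \ref{lem:fellow}, applied to long initial segments, gives $d(\alpha_n,\beta_n)\le2\delta$ for all $n$. Hence $\rho(\alpha_n,\beta_n)\le2^{-n}$ and $\hat\alpha=\hat\beta$. Conversely, if $\hat\alpha=\hat\beta$, then \eqref{eq:tail} and \eqref{eq:compare} give $d(\alpha_n,\beta_n)\le2k$ for all $n$, so $\alpha\sim\beta$. The map is thus well defined and injective. It is continuous because $\alpha\mapsto\hat\alpha$ is, by \eqref{eq:tail}, and its domain is compact.
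\end{proof}

We identify $\bG$ with its image, so that $\rho$ is a compatible metric on $\bG$. To produce special points, we use the well-known fact that every vertex lies near a ray.

\begin{lemma}\label{lem:ray}
For every $x\in V_n$, there is $\alpha\in P$ with $d(x,\alpha_n)\le2\delta$.
\end{lemma}

\begin{proof}
Since $G$ is infinite and acts transitively on itself, for every $L\in\N$ the point $x$ is the midpoint of a geodesic $[y,y']$ of length $2L$. By thinness, $x$ is within $\delta$ of a vertex of $[e,y]$ or $[e,y']$, and both of these have length at least $L-|x|$. Letting $L\to\infty$, K\"onig's lemma yields $\alpha\in P$ and $s\in\N$ with $d(x,\alpha(s))\le\delta$. Then $|s-kn|\le\delta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
\emph{Special points.} Let $x\in V_n$. For $\alpha$ as in Lemma \ref{lem:ray}, both $\alpha_{n+1}$ and $\hat\alpha$ are within $\rho$-distance $2\cdot2^{-n}$ of $x$. We may therefore define $\sigma(x)$ to be the first element of $V_{n+1}$, in the shortlex order, with $\rho(x,\sigma(x))\le2\cdot2^{-n}$. The computable sequence $(\sigma^j(x))_j$ converges to a point $x^\infty\in\overline X$, with
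\begin{equation}\label{eq:special}
\rho(\sigma^j(x),x^\infty)\le4\cdot2^{-n-j}\qquad(j\ge0).
\end{equation}
Since $\sigma^j(x)$ is within $2\cdot2^{-n-j}$ of the compact set $\bG$, we have $x^\infty\in\bG$.

Take the points $x^\infty$, for $x\in X$, as special points. Their distances are computable by Lemma \ref{lem:convex} and \eqref{eq:special}. Every $\hat\alpha$ is within $5\cdot2^{-n}$ of $(\alpha_n)^\infty$, so the finite set $\{x^\infty:x\in V_n\}$ is $5\cdot2^{-n}$-dense in $\bG$. The presentation is thus computably compact.

\emph{The action.} Let $g\in G$, $\xi=\pi(\alpha)$, and $g\xi=\pi(\alpha')$. We claim that
\begin{equation}\label{eq:translate}
g\alpha(t)\text{ is within word distance $2\delta$ of a vertex of $\alpha'$ whenever }t>|g|+\delta.
\end{equation}
Let $T>t$. By Lemma \ref{lem:thin} with $(x,y,z)=(g,e,g\alpha(T))$, the point $g\alpha(t)$ is within $\delta$ of a vertex $v$ of $[e,g\alpha(T)]$. Now $d(v,g\alpha(T))\ge T-t-\delta$, while the distance from $g\alpha(T)$ to $\alpha'$ is bounded independently of $T$. For large $T$, Lemma \ref{lem:thin} with $z=e$ therefore puts $v$ within $\delta$ of a vertex of $\alpha'$. This proves \eqref{eq:translate}.

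Given $m\in\N$, set $n:=m+|g|+4$. Using the approximations to $\xi$, search for $x\in V_n$ with $\rho(x,\xi)<2\cdot2^{-n}$. The search halts because $\alpha_n$ qualifies. Compute a geodesic from $e$ to $gx$ and let $w$ be its vertex in $V_m$. We show that $w$ exists and that $w^\infty$ is within $6\cdot2^{-m}$ of $g\xi$.

By \eqref{eq:tail} and \eqref{eq:compare}, $d(x,\alpha_n)\le3k$. By \eqref{eq:translate}, $gx$ is then within word distance $3k+2\delta$ of a vertex of $\alpha'$. Also
\[
|gx|\ge kn-|g|\ge km+4k>km+(3k+2\delta)+\delta.
\]
So $w$ exists, and Lemma \ref{lem:fellow} gives $d(w,\alpha'_m)\le2\delta$. Hence
\[
\rho(w^\infty,g\xi)\le\rho(w^\infty,w)+\rho(w,\alpha'_m)+\rho(\alpha'_m,g\xi)\le(4+1+1)\,2^{-m}.
\]
All of these algorithms use only $\delta$ and a solution to the word problem, so they are uniform by Fact \ref{fact:wp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

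\bibitem{CTWY} X. Chen, R. Tessera, X. Wang, and G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. 218 (2008), 1496--1511.

\bibitem{EGMM} C. Eagle, I. Goldbring, T. McNicholl, and R. Miller, \emph{Effectively nuclear \cstar-algebras}, arXiv:2611.17446.

\bibitem{ECHLPT} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, and W. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{Floyd} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980), 205--218.

\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. 142 (2014), 4265--4276.

\bibitem{G1} I. Goldbring, \emph{Computable presentations of reduced group \cstar-algebras of hyperbolic groups}, arXiv:2610.05986.

\bibitem{G2} I. Goldbring, \emph{Computable presentations of reduced group \cstar-algebras of groups with the rapid decay property}, arXiv:2610.05990.

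\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. 307 (1988), 771--774.

\bibitem{HP} J. Higes and I. Peng, \emph{Assouad--Nagata dimension of connected Lie groups}, Math. Z. 273 (2013), 283--302.

\bibitem{J} P. Jolissaint, \emph{Rapidly decreasing functions in reduced \cstar-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem{K} V. Kaimanovich, \emph{Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization}, in Fractals in Graz 2001, Birkh\"auser, 2003, 145--183.

\bibitem{LMR} A. Lubotzky, S. Mozes, and M. S. Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 91 (2000), 5--53.

\bibitem{Roe} J. Roe, \emph{Hyperbolic groups have finite asymptotic dimension}, Proc. Amer. Math. Soc. 133 (2005), 2489--2490.

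\bibitem{Sapir} M. Sapir, \emph{The Rapid Decay property and centroids in groups}, arXiv:1405.0757.

\bibitem{WY} R. Willett and G. Yu, \emph{Higher index theory for certain expanders and Gromov monster groups I}, arXiv:1012.4150.

\end{thebibliography}

\end{document}
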